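\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Modular invariance of the Casimir effect at finite size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{.9\textwidth}
\textsc{Abstract}. For infinite flat plates, the temperature inversion symmetry of the electromagnetic Casimir effect is known to extend to the modular group. We determine what becomes of this symmetry in a finite cavity $[0,d]\times\Sigma$, for any compact surface $\Sigma$. If $\Sigma$ is closed and orientable, the extended partition function is exactly modular covariant, with a weight fixed by the genus, and is expressed through Eisenstein series and the spectral zeta function of $\Sigma$. Among conserved quadratic observables, the one that achieves this is unique up to unitary equivalence. For all other $\Sigma$, the symmetry is broken by an explicit term independent of $d$. After summing over quantized magnetic fluxes, modular invariance at positive genus holds if and only if $e^2=4\pi$ and the flux lattice is a Narain lattice.
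\end{minipage}
\end{center}

\section{Introduction}

The free energy of radiation between two perfectly conducting plates \cite{Casimir} obeys an exact relation between high and low temperatures \cite{BM,RT}. Alessio and Barnich \cite{AB} showed that this inversion belongs to an action of the modular group. Once an imaginary chemical potential for a suitable observable $P_3$ is included, the logarithm of the partition function is a real analytic Eisenstein series, as for a massless scalar on a circle \cite{CC,Shag}. Their result has since been carried over to gravitons \cite{ABB1}, and a real chemical potential for helicity has been studied in the same setting \cite{AgB1}. The scalar computation has been extended to higher-dimensional tori \cite{ABB2} and to massive fields \cite{AgB2}.

These electromagnetic results concern flat plates of infinite extent, where zero modes can be dropped. In two dimensions, however, modular invariance depends on just such modes and on winding sectors. This raises the question of whether the symmetry is exact in a finite cavity, and if so, for which plates and for which observables. The scalar results do not settle it. At finite size, Maxwell theory has a charge sector, magnetic flux sectors and a number of massless towers that depends on the topology of the plates, and these do not match the sectors of a single scalar.

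We answer the question for plates of any size, shape and topology. The construction rests on identifying the photons in the cavity with the photons of positive helicity on the doubled cavity, where $P_3$ becomes a translation. The formula of \cite{AB} then appears as the residue at the first pole of an exact contour integral. We also prove converse statements, which show that neither the class of plates nor the observable can be changed, and we find when the symmetry survives the sum over fluxes.

Several ingredients come from earlier work. The modes and the free energy of a cylinder of arbitrary cross section are known from Casimir pistons \cite{Mar,HJKS}, where the exchange of $2d$ with the inverse temperature has also been noticed \cite{Mar}. Temperature inversion for a rectangular box is discussed in \cite{ST}. The modular invariance of a massive scalar on a two-torus, which we rederive along the way, can be found in \cite{BBG,AgB2}. The reduction of gauge theory on a surface to a two-dimensional theory with compact scalars is described in \cite{HMS,BJSV,DW2}, and the zero modes and fluxes of Maxwell theory are treated in \cite{DW1}. To our knowledge, the finite-size modular law for the conducting cavity, the uniqueness of the observable and the necessary and sufficient conditions below are new.

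\section{Capacitor partition function}
\label{sec:results}

Let $\Sigma$ be a smooth, compact, connected Riemannian surface of area $|\Sigma|$. The cavity is $Y=[0,d]\times\Sigma$ with the product metric and coordinate $x=x^3$ on the interval. Its whole boundary is perfectly conducting, including the side wall if $\Sigma$ has edges. We consider $\Tr e^{-\beta H+i\alpha P_3}$ and set
\begin{equation}
\ell=2d,\qquad \tau=\tau_1+i\tau_2=\frac{\alpha+i\beta}{\ell},\qquad v=\ell\beta .
\end{equation}
The relevant Eisenstein series and its completion are
\begin{equation}
f_z(\tau)=\sum_{(m,l)\neq(0,0)}\frac{\tau_2^z}{|m+l\tau|^{2z}},\qquad
\hat f_z(\tau)=\tfrac12\pi^{-z}\Gamma(z)f_z(\tau).
\end{equation}
The result of \cite{AB} for large flat plates is
\begin{equation}
\label{eq:AB}
\ln Z=\frac{|\Sigma|}{8\pi^2d^2}\frac{f_2(\tau)}{\tau_2}=\frac{|\Sigma|}{2\pi^2v}f_2(\tau).
\end{equation}
Its covariance at fixed $d$ is thus the same as invariance at fixed $v$. The second form is the one that makes sense at finite size, because $\gamma\in SL(2,\mathbb Z)$ acting on $\tau$ at fixed $v$ is a change of basis of the lattice generated by $\ell$ and $\alpha+i\beta$. We say that $Z$ has weight $\kappa$ if
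\begin{equation}
Z(\gamma\tau,v)=|\gamma_{21}\tau+\gamma_{22}|^{\kappa}\,Z(\tau,v)\quad\text{for all }\gamma .
\end{equation}
Temperature inversion is the exchange $\beta\leftrightarrow\ell$ at $\alpha=0$.

Let $Z_0$ be the trace over states with neutral plates and no trapped flux. Let $Z$ be the trace over all sectors of the $U(1)$ theory with unit charge $e$, in Heaviside--Lorentz units. We show the following.

\begin{enumerate}
\item[(i)] \emph{If $\Sigma$ is closed and orientable of genus $g$, then}
\begin{equation}
\label{eq:main}
\ln Z_0=-g\ln|\eta(\tau)|^2-c_1v+\frac1{2\pi i}\int_{\mathrm{Re}\,z=2}\!\D z\;\Gamma(z)\zeta_\Sigma(z)\Big(\frac{4\pi}{v}\Big)^z\hat f_{z+1}(\tau).
\end{equation}
\emph{Here $\eta$ is Dedekind's function, $\zeta_\Sigma$ is the zeta function of the scalar Laplacian on $\Sigma$, and $c_1$ is a renormalization constant. Hence $Z_0$ has weight $-g$.}

\item[(ii)] \emph{For every other $\Sigma$, temperature inversion fails for both $Z_0$ and $Z$, even up to a weight. No observable can then produce modular covariance.}

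\item[(iii)] \emph{In case (i), every conserved quadratic observable that gives $Z_0$ a weight has the same joint spectrum with $H$ as $P_3$, under the regularity conditions of section \ref{sec:unique}.}

\item[(iv)] \emph{For $g=0$, $Z$ is modular invariant for all $e$. For $g\geq1$, $Z$ is invariant under temperature inversion if and only if $e^2=4\pi$. There is a quadratic extension of $P_3$ to the charge and flux sectors that makes $Z$ modular invariant if and only if, in addition, $H^1(\Sigma,\mathbb Z)$ with its Hodge metric is a Narain lattice.}
\end{enumerate}

\section{Boundary conditions: E, H and TEM modes}

We work in radiation gauge. At a perfect conductor the pull-back of the potential $A$ vanishes, which gives relative boundary conditions for the Hodge Laplacian $\Delta\geq0$. On $\Sigma$, these are Dirichlet conditions for functions $\phi$ and Neumann conditions for two-forms $\psi$. Let $\mathcal S_E$ and $\mathcal S_H$ be the non-zero spectra, with multiplicities, of the corresponding Laplacians $\Delta_0$ and $\Delta_2$. By the Hodge decomposition, a basis of eigen-one-forms on $\Sigma$ is given by the $\D\phi$, the $\delta\psi$ and $b=\dim H^1(\Sigma,\partial\Sigma;\mathbb R)$ harmonic forms $h$.

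Let $k_n=2\pi n/\ell$. A basis on $Y$ consists of these one-forms multiplied by $\sin k_nx$, together with the forms $\phi\cos k_nx\,\D x$. After removing the gradients of $\phi\sin k_nx$, one is left with
\begin{equation}
\label{eq:modes}
\begin{aligned}
A^E&=\lambda\,\phi\cos k_nx\,\D x-k_n\sin k_nx\,\D\phi, &&\lambda\in\mathcal S_E, && n\geq0,\\
A^H&=\sin k_nx\;\delta\psi, &&\lambda\in\mathcal S_H, && n\geq1,\\
A^{TEM}&=\sin k_nx\;h, &&\lambda=0, && n\geq1,
\end{aligned}
\end{equation}
and, if $\Sigma$ is closed, with the zero mode $\D x$. The modes \eqref{eq:modes} are oscillators of frequency $\omega=\sqrt{\lambda+k_n^2}$.

The zero mode is the particle of the charged capacitor \cite{Bar}. Since $e\int A_x\D x$ is an angle, its momentum $N$ is an integer, and the plates carry charges $\pm eN$. If $\Sigma$ has edges, the side wall connects the plates and we set $N=0$.

Flux sectors are labelled by $H^2(Y,\partial Y;\mathbb Z)\cong H^1(\Sigma,\partial\Sigma;\mathbb Z)=\Lambda$. This is a lattice of rank $b$, whose elements we represent by harmonic forms $w$. In the sector $w$, the magnetic field is $\frac{2\pi}{ed}\D x\wedge w+\D A$, and the two terms are orthogonal. Let $G$ be the $L^2$ product of harmonic one-forms on $\Sigma$. The Hamiltonian is then
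\begin{equation}
\label{eq:H}
H=E_0+\sum_i\omega_ia_i^\dagger a_i+\frac{e^2N^2d}{2|\Sigma|}+\frac{\pi y}{\ell}\,G(w,w),\qquad y=\frac{4\pi}{e^2},
\end{equation}
where $E_0$ is the Casimir energy of the oscillators.

If $\Sigma$ is closed and orientable, then $b=2g$, and $\psi=*\phi$ shows that $\mathcal S_E=\mathcal S_H$.

\section{The observable}

Take $\Sigma$ closed and oriented. Let $\hat Y=S^1_\ell\times\Sigma$ be the doubled cavity and $\rho$ the reflection $x\to-x$. The modes \eqref{eq:modes} extend to a basis of the coexact one-forms on $\hat Y$ that are odd under $\rho^*$. Since $\rho$ reverses the orientation, $\rho^*$ anticommutes with the curl $*\D$ and exchanges its positive and negative eigenspaces.

Let $u_i$ be a real orthonormal basis of eigenforms on $\hat Y$ with positive eigenvalues $\omega_i$. The restrictions to $Y$ of $u_i-\rho^*u_i$ are then an orthonormal basis of the oscillator modes of the cavity. In this basis,
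\begin{equation}
A=\sum_iq_i(u_i-\rho^*u_i),\quad E=-\sum_i\pi_i(u_i-\rho^*u_i),\quad B=\sum_i\omega_iq_i(u_i+\rho^*u_i),
\end{equation}
and $a_i=(\omega_iq_i+i\pi_i)/\sqrt{2\omega_i}$. The one-photon space of the cavity is therefore the positive helicity space of $\hat Y$.

Translations along the circle do not preserve the plates, but they do act on this space. Their generator $K_{ij}=(u_i,\partial_xu_j)_{\hat Y}$ is real, antisymmetric and commutes with $\omega$. The associated conserved observable is
\begin{equation}
\label{eq:P}
P_3=-i\sum_{i,j}a_i^\dagger K_{ij}a_j=-\sum_{i,j}\pi_iK_{ij}q_j=\int_Y E\cdot\partial_x\Delta^{-1/2}B ,
\end{equation}
where $\Delta^{-1/2}$ acts on the even extension of $B$ and is zero on harmonic forms. The last equality follows from $\rho^*\partial_x\rho^*=-\partial_x$ and the orthogonality of opposite helicities. For flat plates, \eqref{eq:P} generates $\{A,P_3\}=-\partial_x\Delta^{-1/2}B$, so it is the observable of \cite{AB}.

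To find its spectrum, let $n\in\mathbb Z$. For an eigenfunction $\phi$ with $\lambda>0$, the form $e^{ik_nx}*_\Sigma\D\phi$ and its curl are independent. They span a plane on which the curl squares to $\omega^2$ and has both eigenvalues $\pm\omega$. On the forms $e^{ik_nx}h$, the curl is $ik_n*_\Sigma$ up to a sign, and $*_\Sigma$ has the eigenvalues $\pm i$, each $g$ times. The joint one-photon spectrum of $(H,P_3)$ is thus
\begin{equation}
\label{eq:spec}
\big(\sqrt{\lambda+k_n^2},\,k_n\big),\ \ \lambda\in\mathcal S_E,\ n\in\mathbb Z,\qquad\text{and}\qquad \big(|k_n|,\,k_n\big),\ \ n\neq0,\ \ g\text{ times}.
\end{equation}

In order to treat all surfaces at once, for any other $\Sigma$ we let $P_3$ be diagonal on the modes \eqref{eq:modes}, with eigenvalues $\pm k_n$. The signs do not affect $|Z_0|$.

\section{Extended partition function and modular properties}
\label{sec:Z}

Let $K_{E,H}(s)=\sum_{\lambda\in\mathcal S_{E,H}}e^{-s\lambda}$. We need the Poisson summation formula
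\begin{equation}
\label{eq:poisson}
\sum_{n\in\mathbb Z}e^{-sk_n^2+il\alpha k_n}=\frac{\ell}{\sqrt{4\pi s}}\sum_{m\in\mathbb Z}e^{-(m\ell+l\alpha)^2/4s},
\end{equation}
and we write $\theta(s)$ for its value at $l=0$. By \eqref{eq:modes},
\begin{equation}
\label{eq:heat}
\sum_ie^{-s\omega_i^2}=\tfrac12(K_E+K_H)\,\theta+\tfrac12(K_E-K_H)+\tfrac b2(\theta-1).
\end{equation}

The Casimir energy is the finite part at $z=0$ of $\frac12\sum_i\omega_i^{1-2z}$, where
\[
\omega^{1-2z}=\frac1{\Gamma(z-\frac12)}\int_0^\infty\D s\,s^{z-3/2}e^{-s\omega^2}.
\]
In the first term of \eqref{eq:heat}, the contribution of $m=0$ is proportional to $\ell$, and those of $m\neq0$ converge at $z=0$. The second term is independent of $\ell$, and the third gives $\zeta(-1)=-\frac1{12}$. Hence
\begin{equation}
\label{eq:E0}
E_0=c_1\ell+c_2-\frac{\pi b}{12\ell}-\frac{\ell}{16\pi}\int_0^\infty\frac{\D s}{s^2}(K_E+K_H)\sum_{m\neq0}e^{-m^2\ell^2/4s}.
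\end{equation}
Only the constants $c_1$ and $c_2$ can depend on the renormalization scale. When $\mathcal S_E=\mathcal S_H$, one has $c_2=0$. As in \cite{AB}, no surface energy is added for the plates.

Each oscillator contributes $\sum_{l\geq1}l^{-1}e^{-l\beta\omega}\cos l\alpha k_n$ to $\ln|Z_0|$. The TEM modes combine with the third term of \eqref{eq:E0} into $-b\ln|\eta(\tau)|$. The sum over $n$ for an E tower is half the sum over $\mathbb Z$ plus half the term $n=0$. For an H tower, that last term is subtracted instead. In the sums over $\mathbb Z$ we insert
\begin{equation}
\frac{e^{-l\beta\omega}}{l}=\frac{\beta}{\sqrt{4\pi}}\int_0^\infty\frac{\D s}{s^{3/2}}\,e^{-s\omega^2-l^2\beta^2/4s}
\end{equation}
and use \eqref{eq:poisson}. All sums and integrals converge absolutely, and the result is
\begin{equation}
\frac{v}{16\pi}\int_0^\infty\frac{\D s}{s^2}(K_E+K_H)\sum_{l\neq0}\sum_{m\in\mathbb Z}e^{-\ell^2|m+l\tau|^2/4s}.
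\end{equation}
The last term of \eqref{eq:E0} supplies the missing terms with $l=0$, $m\neq0$. For every $\Sigma$, we thus get
\begin{equation}
\label{eq:general}
\ln|Z_0|=W(\tau,v)-b\ln|\eta(\tau)|-c_1v+R(\beta)-c_2\beta,
\end{equation}
where
\begin{align}
W(\tau,v)&=\frac{v}{16\pi}\int_0^\infty\frac{\D s}{s^2}(K_E+K_H)\sum_{(m,l)\neq(0,0)}\exp\Big(-\frac{v\,|m+l\tau|^2}{4s\tau_2}\Big),\label{eq:W}\\
R(\beta)&=\tfrac12\sum_{\lambda\in\mathcal S_H}\ln\big(1-e^{-\beta\sqrt\lambda}\big)-\tfrac12\sum_{\lambda\in\mathcal S_E}\ln\big(1-e^{-\beta\sqrt\lambda}\big).
\end{align}
A modular transformation permutes the terms of \eqref{eq:W}, so $W$ has weight zero. The function $|\eta|^2$ has weight one.

\paragraph{Closed orientable plates.}
In this case $R=0=c_2$. The factors in the partition function pair up into complex conjugates by \eqref{eq:spec}, so $Z_0>0$. It follows that $Z_0$ has weight $-g$. We now insert in \eqref{eq:W}
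\[
K_E(s)=K_H(s)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=2}\D z\,\Gamma(z)\zeta_\Sigma(z)s^{-z},
\]
and use $\int_0^\infty\D s\,s^{-2-z}e^{-a/s}=\Gamma(1+z)a^{-1-z}$. This gives \eqref{eq:main} and proves (i).

Finite-size corrections follow by moving the contour to the left. The function $\Gamma(z)\zeta_\Sigma(z)$ decays rapidly along vertical lines and has at most simple poles, at $z=1,0,-1,\dots$ The heat kernel expansion \cite{MS} gives the residue $|\Sigma|/4\pi$ at $z=1$ and $\zeta_\Sigma(0)=\chi/6-1$, where $\chi=2-2g$. The function $\hat f_{z+1}$ is bounded in vertical strips away from its simple poles at $z=0,-1$. By Kronecker's limit formula \cite{Siegel},
\begin{equation}
\hat f_{1+z}(\tau)=\frac1{2z}+\frac{\gamma_{\rm Euler}-\ln4\pi}{2}-\ln\big(\sqrt{\tau_2}\,|\eta(\tau)|^2\big)+O(z).
\end{equation}
The residue of the integrand at $z=0$ is therefore $\frac12\zeta'_\Sigma(0)-\zeta_\Sigma(0)\ln(\beta|\eta|^2)$. As $v\to0$ at fixed $\tau$ and $\Sigma$, which is the regime of large plates,
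\begin{equation}
\label{eq:expansion}
\ln Z_0=\frac{|\Sigma|}{2\pi^2v}f_2(\tau)+\frac\chi3\ln|\eta(\tau)|^2+\Big(1-\frac\chi6\Big)\ln\beta-\frac12\ln{\det}'\Delta_0+O(v\ln v).
\end{equation}
The first term is \eqref{eq:AB}. The dependence of the next ones on $\tau$ and $v$ is fixed by topology alone. As a check, $\beta=\sqrt{v\tau_2}$ has weight $-1$, so these terms have total weight $\chi/3-(1-\chi/6)=-g$.

\paragraph{Other plates.}
Set $\alpha=0$ and $t=\beta/\ell$. Suppose that the exchange $\beta\leftrightarrow\ell$ multiplies $Z_0$ or $Z$ by a function of $t$ only. By \eqref{eq:H}, the sum over $N$ depends only on $v$ and the sum over $w$ only on $t$. In both cases, \eqref{eq:general} then implies that
\[
R(\beta)-R(\ell)-c_2(\beta-\ell)
\]
depends only on $t$. Let $\beta,\ell\to\infty$ at fixed $t\neq1$. Since $R\to0$, we find that $c_2=0$ and that the whole expression vanishes. Thus $R$ is constant, and hence zero.

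If the multiplicities in $\mathcal S_E$ and $\mathcal S_H$ differed, the lowest eigenvalue at which they do would dominate $R$ at large $\beta$. So $\mathcal S_E=\mathcal S_H$, and
\begin{equation}
\Tr e^{-s\Delta_0}-\Tr e^{-s\Delta_2}=\dim\ker\Delta_0-\dim\ker\Delta_2\qquad\text{for all }s>0.
\end{equation}
If $\Sigma$ has edges, this is impossible, because the left hand side diverges like $-|\partial\Sigma|/(4\sqrt{\pi s})$ as $s\to0$ \cite{MS}. If $\Sigma$ is closed and non-orientable, the right hand side is $1$. The two operators are then locally identical, so the left hand side tends to zero, which is again a contradiction. Since every observable drops out at $\alpha=0$, this proves (ii).

The failure is nevertheless under exact control. By \eqref{eq:general}, $|Z_0|e^{-R(\beta)+c_2\beta}$ has weight $-b/2$ for every $\Sigma$. The factor that has been removed is independent of $d$ and does not contribute to the force on the plates. This covers, in particular, all closed cylindrical cavities with smooth cross section in flat space.

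\section{Uniqueness of the observable}
\label{sec:unique}

Let $\Sigma$ be closed and orientable. Consider a Hermitian operator $P=\sum p_{ij}(d)a_i^\dagger a_j$ that commutes with $H$, written in the basis of normalized modes \eqref{eq:modes}. We assume that the $p_{ij}$ are continuous in $d$, and that the eigenvalues on TEM modes grow at most polynomially in $n$. Suppose that $Z_P=\Tr e^{-\beta H+i\alpha P}$, taken at $N=0=w$, has a weight. This weight is $-g$, because $Z_P=Z_0$ at $\alpha=0$.

Modes with different labels $(\lambda,n)$ have equal frequencies only for isolated values of $d$. By continuity, $P$ preserves each finite-dimensional space of fixed $(\lambda,n)$. The trace at $\tau_1=1$ must equal the trace at $\tau_1=0$, which is a sum of positive terms, so all phases $e^{i\ell P}$ are trivial. The eigenvalues of $P$ are thus $k_m$ with $m\in\mathbb Z$, and $m$ is independent of $d$ by continuity.

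For $n\geq0$, let $\nu(\lambda,n,m)$ be the number of modes with labels $(\lambda,n)$ on which $P=k_m$, minus the same number for $P_3$. Then $\sum_m\nu(\lambda,n,m)=0$, and we have to show that $\nu=0$. Consider
\begin{equation}
D(\tau,v)=\ln\frac{Z_P}{Z_0}=\sum_{\lambda,n,m}\sum_{l\geq1}\frac{\nu(\lambda,n,m)}{l}\,e^{-l\sqrt{v\tau_2\lambda+4\pi^2n^2\tau_2^2}}\;e^{2\pi ilm\tau_1},
\end{equation}
where $\lambda$ now runs over distinct eigenvalues. This series is continuous, periodic in $\tau_1$ and zero at $\tau_1=0$. Since $e^D$ is modular invariant, so is $D$. Write $D=D_0(\tau)+D_1(\tau,v)$ for the parts with $\lambda=0$ and $\lambda>0$. As $D_1\to0$ for $v\to\infty$, the two parts are separately invariant.

\paragraph{TEM modes.}
By the growth assumption, $D_0$ is smooth. Its Taylor coefficient of order $k$ at $\tau_1=0$ is $(2\pi i)^kF_k(i\tau_2)/k!$, where
\begin{equation}
F_k(\tau)=\sum_{n,l\geq1}l^{k-1}\Big(\sum_m\nu(0,n,m)\,m^k\Big)e^{2\pi inl\tau}
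\end{equation}
is holomorphic in the upper half plane and $F_0=0$.

Suppose that $F_0,\dots,F_{k-1}$ vanish. For $\tau=\tau_1+it$, one has $-1/\tau=-\tau_1/t^2+i/t+O(\tau_1^2)$. At order $\tau_1^k$, invariance of $D_0$ then gives $F_k(i/t)=(it)^{2k}F_k(it)$. By analytic continuation, $F_k$ is a cusp form of weight $2k$ for $SL(2,\mathbb Z)$. There are no non-zero cusp forms of weight below $12$ \cite{Serre}, so $F_k=0$ for $k\leq5$.

By induction on $n$, it follows that $\sum_m\nu(0,n,m)m^k=0$ for $k\leq5$. The sums of $(m^2-n^2)^2$ and of $m$ over the $2g$ TEM modes at level $n$ therefore take the same values for $P$ as for $P_3$, namely zero. Hence $m=\pm n$, with each sign occurring $g$ times, and $\nu(0,n,m)=0$.

\paragraph{E and H modes.}
In the fundamental domain, $\tau_2\geq\sqrt3/2$, so the square root in $D_1$ is at least $\frac12(\sqrt{v\lambda}+n)$. Weyl's law then gives a constant $c>0$ such that
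\begin{equation}
\label{eq:bound}
|D_1(\tau,v)|=O(e^{-c\sqrt v})\qquad(v\to\infty),
\end{equation}
uniformly in $\tau$. By invariance, this bound holds in the whole upper half plane.

Suppose that $\nu\neq0$, and let $\lambda_*>0$ be the smallest eigenvalue at which this happens. Since $\sum_m\nu=0$, there is an $m_*\neq0$ such that $\nu_n=\nu(\lambda_*,n,m_*)$ is not identically zero. Fix $\tau_2=t<c^2/\lambda_*$, so that $v=t\ell^2$, and let $\ell\to\infty$ in the Fourier coefficient of $e^{2\pi im_*\tau_1}$ in $D_1$.

The terms with $l\geq2$ or $\lambda>\lambda_*$ add up to $O(e^{-t\ell\sqrt{\lambda_*}-\delta\ell})$ for some $\delta>0$. To see this, use $\sqrt{X_1^2+X_2^2}\geq\sqrt{1-\epsilon^2}\,X_1+\epsilon X_2$ with small $\epsilon$, which makes the sum over $n$ converge uniformly. By \eqref{eq:bound} and the choice of $t$, the full Fourier coefficient obeys an estimate of the same form. Therefore, for some $\delta>0$,
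\begin{equation}
\label{eq:small}
\sum_{n\geq0}\nu_n\exp\Big[-t\Big(\sqrt{\lambda_*\ell^2+4\pi^2n^2}-\sqrt{\lambda_*}\,\ell\Big)\Big]=O(e^{-\delta\ell}).
\end{equation}
By \eqref{eq:spec}, the $\nu_n$ with $n\neq|m_*|$ are non-negative integers. Each exponential tends to $1$, so only finitely many $\nu_n$ can be non-zero. The left hand side of \eqref{eq:small} is then analytic in $1/\ell$ at $1/\ell=0$, and being exponentially small, it vanishes identically. Continuing to $\ell=0$ gives $\sum_n\nu_ne^{-2\pi nt}=0$ for all small $t$. Thus all $\nu_n$ vanish, which is a contradiction.

This proves (iii). Equivalently, $P$ is obtained from $P_3$ by a unitary change of basis within each space of fixed $(\lambda,n)$.

\section{Flux sectors}

Let $\Sigma$ again be closed and oriented. We extend the observable to all sectors as $P_3+\frac{2\pi}{\ell}p(w,N)$, where $p$ is a real quadratic form, and we write $p(w,0)=\frac12C(w,w)$. By \eqref{eq:H},
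\begin{equation}
\label{eq:Zfull}
Z=Z_0(\tau,v)\sum_{N\in\mathbb Z}\sum_{w\in\Lambda}\exp\Big(-\frac{e^2N^2v}{4|\Sigma|}-\pi y\tau_2G(w,w)+2\pi i\tau_1p(w,N)\Big).
\end{equation}
The electrostatic term depends only on $v$. For $g=0$, the choice $p=0$ therefore makes $Z$ invariant for all $e$.

From now on, let $g\geq1$. If $Z$ is invariant under a given transformation, the limit $v\to\infty$ of the double sum shows that
\begin{equation}
\Theta(\tau)=\sum_{w\in\Lambda}e^{-\pi w^T(y\tau_2G-i\tau_1C)w}
\end{equation}
transforms under it with weight $g$. The converse holds when $p$ is independent of $N$.

In an integral basis of $\Lambda$, the intersection form $\Omega(w,w')=\int_\Sigma w\wedge w'$ is unimodular and $G=\Omega J$. Here $J$ is the matrix of the Hodge star, which is an isometry of $G$ with $J^2=-1$. It follows that $\det G=1$ and that $w\mapsto\Omega w$ maps $\Lambda$ isometrically onto its dual. Poisson summation gives
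\begin{equation}
\label{eq:PS}
\Theta(-1/\tau)=(\det M)^{-1/2}\sum_{w'\in\mathbb Z^{2g}}e^{-\pi w'^TM^{-1}w'},\qquad M=\frac{y\tau_2G+i\tau_1C}{|\tau|^2}.
\end{equation}

\paragraph{Temperature inversion.}
At $\tau=it$, equation \eqref{eq:PS} and the self-duality of $\Lambda$ give $\Theta(i/t;y)=(t/y)^g\,\Theta(it;1/y)$. For neutral plates of any conformal structure, there is thus a duality in the coupling,
\begin{equation}
Z_{N=0}(i/t,v;y)=y^{-g}\,Z_{N=0}(it,v;1/y).
\end{equation}
For $y=1$, this is a symmetry. Conversely, $\Theta(i/t)=t^g\Theta(it)$ forces $y=1$ in the limit $t\to\infty$. Note that $e^2=4\pi$ is not the fixed point of electric-magnetic duality, which lies at $e^2=2\pi$ in these units.

\paragraph{The full modular group.}
Suppose that $\Theta$ has weight $g$, so that $y=1$. Let $\mu_i$ be the eigenvalues of $U=G^{-1}C$, which is diagonalizable over $\mathbb R$. Let $\tau\to\infty$ along the ray $\tau_1=\xi\tau_2$. Both $\Theta(\tau)$ and the sum in \eqref{eq:PS} tend to $1$, while $|\tau|^{2g}\det M$ is constant along the ray. This constant must therefore be $1$, that is,
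\begin{equation}
\prod_{i=1}^{2g}(1+i\xi\mu_i)=(1+\xi^2)^g\qquad\text{for all }\xi\in\mathbb R.
\end{equation}
So $\mu_i=\pm1$, with each sign occurring $g$ times. Next, $\Theta(it+1)=\Theta(it)$ requires $\frac12C(w,w)\in\mathbb Z$, since the terms of $\Theta(it)$ are positive. Finally, $\det C=\det U=\pm1$. Altogether,
\begin{equation}
\label{eq:narain}
C\ \text{is even and unimodular},\qquad (G^{-1}C)^2=1,\qquad \operatorname{tr}G^{-1}C=0.
\end{equation}
This is the statement that $(\Lambda,C,G)$ is a Narain lattice \cite{Narain} of signature $(g,g)$.

Conversely, assume $y=1$ and \eqref{eq:narain}. Periodicity is immediate. Moreover, $\det M=|\tau|^{-2g}$ and $M^{-1}=(\tau_2-i\tau_1U)G^{-1}$. The substitution $w'=Cw$ turns \eqref{eq:PS} into $\Theta(-1/\tau)=|\tau|^g\Theta(\tau)$. This completes the proof of (iv).

\paragraph{Which plates qualify.}
For a flat torus with sides $L_1,L_2$, one has $G(w,w)=\frac{L_2}{L_1}w_1^2+\frac{L_1}{L_2}w_2^2$, and $p=w_1w_2$ satisfies \eqref{eq:narain}. The observable thus acquires a term proportional to the product of the two trapped fluxes, and $\Theta/|\eta|^2$ is the partition function of a compact boson. For the square plates of \cite{AB}, the radius is the self-dual one.

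There are no other conformal structures that qualify at genus one. Indeed, an even unimodular form of signature $(1,1)$ is $2w_1w_2$ in a suitable basis \cite{Serre}, and $\operatorname{tr}U=0$ then makes this basis orthogonal for $G$.

There are solutions in every genus. Let $\sigma$ be an anticonformal involution of $\Sigma$ whose fixed curves divide $\Sigma$ into two halves, as for the double of a planar domain with $g$ holes. Set
\begin{equation}
C(w,w')=\int_\Sigma w\wedge\sigma^*w'.
\end{equation}
This form is symmetric because $\sigma$ reverses the orientation, and unimodular because $\Omega$ is. Since $\sigma^*$ anticommutes with $J$, the matrix $U=-J\sigma^*$ squares to one. It also anticommutes with $J$, so it is traceless.

That $C$ is even follows from an argument of Arnold \cite{Arnold}. Up to sign, $C(w,w)$ is the intersection number of a cycle dual to $w$ with its mirror image. In general position, the intersection points away from the fixed curves are paired by $\sigma$. The others are the crossings of the cycle with the fixed curves, and their number is even because these curves bound.

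On the other hand, almost all conformal structures fail \eqref{eq:narain}. If it holds, then $O=\Omega^{-1}C=JU$ is an integral isometry of $G$, and $O\neq\pm1$ because $C$ is symmetric. For a fixed integral matrix $O$, being an isometry is a real analytic condition on Teichm\"uller space. If it held everywhere, it would survive all powers of the Dehn twists $w\mapsto w+\Omega(w,w_0)w_0$ with $w_0$ primitive. The term quadratic in the power shows that $O$ would preserve $\Omega(w,w_0)^2$ for every such $w_0$, which forces $O=\pm1$. The plates that qualify thus lie in a countable union of proper analytic subsets.

\paragraph{Other couplings.}
If $\Sigma$ admits a form $C$ satisfying \eqref{eq:narain}, part of the symmetry remains at any rational $y=r/r'$. Choose $p=\frac y2C(w,w)$, so that the flux sum becomes $\Theta(y\tau)$, with $\Theta$ the Narain series above. If $r$ divides $\gamma_{21}$ and $r'$ divides $\gamma_{12}$, then
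\begin{equation}
y\,\gamma\tau=\gamma'(y\tau),\qquad \gamma'=\begin{pmatrix}\gamma_{11}&y\gamma_{12}\\ \gamma_{21}/y&\gamma_{22}\end{pmatrix}\in SL(2,\mathbb Z),
\end{equation}
and the two transformations have the same automorphy factor. So $Z$ is invariant under this congruence subgroup. In particular, a fine structure constant $e^2/4\pi=1/r$ leaves an exact $\Gamma_0(r)$ symmetry, however large $r$ is.

\section{Discussion}

Our main result is the exact formula \eqref{eq:main}, together with the converse statements that delimit it. Among cavities $[0,d]\times\Sigma$, modular covariance holds precisely for closed orientable plates, and it determines the joint spectrum of energy and observable. The Eisenstein series of \cite{AB} is the leading term of \eqref{eq:expansion}. The free boson on the torus, which served there as an analogy, is in fact a factor of the finite-size partition function. It occurs $g$ times, with the TEM modes as oscillators and, under the conditions in (iv), the trapped fluxes as momenta and windings.

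The scope of these results should be kept in mind. They concern the free field with ideal conductors. Closed plates other than flat tori require a curved static spacetime, while cavities with edges obey the anomalous law \eqref{eq:general}. The obstructions that come from temperature inversion, namely (ii) and the condition $e^2=4\pi$, apply to all observables. By contrast, (iii) and the Narain condition have been established for quadratic observables, in the second case for those that reduce to $P_3$ on the oscillators. We leave open whether a non-quadratic function of the fluxes could make other plates modular invariant.

\end{document}
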